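\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Orbit equivalence for Cantor minimal $\Z^d$-systems: \\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Giordano, Matui, Putnam and Skau
that minimal Cantor actions of finitely generated abelian groups,
and the relations induced on flat Cantor transversals
by free minimal $\R^d$-actions, are orbit equivalent to AF relations.
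The main step is an absorption theorem
which holds along an arbitrary thin closed set.
With it, the only geometry needed is that of
ordinary Voronoi tessellations and their translates.
\end{abstract}

\section{Introduction}

This paper is concerned with the classification,
developed in \cite{GPS1}, \cite{GPS2}, \cite{GMPS1} and \cite{GMPS3},
of minimal dynamical systems on a Cantor set up to orbit equivalence.
Its purpose is to prove the main theorem of \cite{GMPS3}
by a short and elementary argument.

We first fix the vocabulary.
A \emph{relation} is an equivalence relation with countable classes
on a compact, metrizable, totally disconnected space.
For a relation $R$ and a subset $A$, we write
$R[A]$ for the union of the classes meeting $A$,
$R[x]$ for the class of $x$, and $R|A$ for $R\cap(A\times A)$.
The relation generated by $R$ and $Q$ is $R\vee Q$.
A relation is \emph{minimal} if all its classes are dense.

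\begin{df}
A relation is \emph{\'etale} if it carries
a locally compact Hausdorff groupoid topology
for which both coordinate projections are local homeomorphisms.
It is \emph{AF} if, moreover,
an increasing sequence of compact open subrelations exhausts it.
\end{df}

\begin{df}
Let $Q$ and $R$ be relations on $Y$ and $X$.
An \emph{embedding} of $Q$ in $R$ is a continuous injection $f:Y\to X$
such that $(y,y')\in Q$ if and only if $(f(y),f(y'))\in R$.
A surjective embedding is an \emph{orbit equivalence}.
A relation is \emph{affable} if it is orbit equivalent to an AF relation.
\end{df}

Note that an embedding need not respect any topology on the relations.

In measurable dynamics, actions of amenable groups
generate hyperfinite relations (\cite{OW}, \cite{CFW}),
and the same holds for Borel actions of countable abelian groups (\cite{GJ}).
Affability is the topological counterpart.
It was established for minimal actions of $\Z$ in \cite{GPS1},
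of $\Z^2$ in \cite{GMPS1}, and of $\Z^d$ in \cite{GMPS3}.
Other arguments exist in dimension two
(\cite{M1} and \cite{M2} for special systems, \cite{AGL} for planar tilings),
but we know of no other proof for general $d$.
The proof in \cite{GMPS3} has two steps:
\begin{enumerate}
\item[1)] Use tessellations of $\R^d$ to find
a large minimal AF subrelation $S$ of the orbit relation.
\item[2)] Add the missing pairs by means of
the absorption theorem \cite[Theorem 3.2]{M3}.
It says that $S\vee Q$ is orbit equivalent to $S$,
provided that $Q$ is an AF relation on a thin closed set $Y$,
the restriction $S|Y$ is \'etale, and $S|Y$ is an open subrelation of $Q$.
\end{enumerate}
Most of the work goes into meeting these provisos.
It involves weighted Delaunay triangulations without slivers,
nested tessellations with controlled intersection patterns,
and a labelling of the faces of every codimension.
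The dynamical proof of the absorption theorem in \cite{Me}
also assumes that $S|Y$ is \'etale.

We keep the two steps and make three changes.

a) We prove an absorption theorem with no \'etale hypothesis
(Theorem \ref{absorb}, proved in Sections 3 and 4).
The set $Y$ may be any thin closed set,
and $Q$ need only contain $S|Y$ and embed in some AF relation.
The proof is short because we split $S$ until
no two points of the relevant closed set are equivalent,
after which there is no topology on $Q$ to keep track of.

b) The hypothesis on $Q$ now passes to restrictions to closed sets.
This lets us replace the induction over the faces of one tessellation
by an induction over several unrelated AF subrelations.
All that links them is that
each orbit is a single class of at least one of them
(Theorem \ref{criterion}, proved in Section 4).

c) Such subrelations come from finitely many translates
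of ordinary Voronoi tessellations (Section 5).

The one result we quote in the proof is
the description of AF relations by Bratteli diagrams.
Several ideas, however, are borrowed.
Proving absorption by shifting infinitely many copies of $Y$
is the method of \cite{GPS2}, \cite{GMPS2} and \cite{M3};
see also \cite{P}.
The lemmas it requires have precursors, which we name as we go.
Large AF subrelations were first built from Voronoi tessellations
by Forrest \cite{F}; see also \cite{Ph}.
Using several translates so that every point lies deep inside some tile
is familiar from work on Rokhlin dimension
and dynamic asymptotic dimension (\cite{Sz}, \cite{GWY}, \cite{NZ}).
Continuous embeddings in tail equivalence
are a standard topic of the Borel theory (\cite{GJ}).

\section{Main results}

We write $B(p,r)$ for the open Euclidean ball in $\R^d$, where $d\geq1$.
The setting is that of \cite[Section 2]{GMPS3}.

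\begin{df}\label{flat}
Let $\phi$ be a free continuous action of $\R^d$
on a compact metrizable space $\Omega$.
For $U\subset\Omega$ and $x\in\Omega$, put
$P_U(x)=\{p\in\R^d\mid\phi^p(x)\in U\}$.
A Cantor set $X\subset\Omega$ is a \emph{flat Cantor transversal} if
\begin{enumerate}
\item $X$ meets every orbit;
\item for some $M>0$, the map $(x,p)\mapsto\phi^p(x)$ is
a homeomorphism of $X\times B(0,M)$ onto an open subset of $\Omega$;
\item for every $r>0$,
the map $x\mapsto P_X(x)\cap B(0,r)$ is locally constant on $X$.
\end{enumerate}
\end{df}

The induced relation on $X$ is
$R_\phi=\{(x,\phi^p(x))\mid x\in X,\ p\in P_X(x)\}$.
It is \'etale for the topology generated by the sets
$\{(x,\phi^p(x))\mid x\in U\}\cap R_\phi$,
with $U\subset X$ open and $p\in\R^d$.

\begin{ex}\label{suspension}
If $\Z^d$ acts freely and minimally on a Cantor set $X$,
then $\R^d$ acts freely and minimally on the suspension $(X\times\R^d)/\Z^d$.
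The copy of $X$ over $0$ is a flat Cantor transversal,
and the induced relation is the orbit relation of $\Z^d$.
Further examples come from aperiodic repetitive tilings
of finite local complexity (\cite{KP}).
\end{ex}

Our goal is the following statement, which is \cite[Theorem 2.4]{GMPS3}.
Its proof is completed at the end of Section 5.

\begin{thm}\label{main}
If $\phi$ is a free minimal action of $\R^d$
with a flat Cantor transversal $X$, then $R_\phi$ is affable.
\end{thm}

\begin{cor}\label{abelian}
The orbit relation of a minimal action
of a finitely generated abelian group on a Cantor set is affable.
\end{cor}

The corollary is deduced in the Appendix.
As in \cite{GMPS3}, these statements extend
the classification of minimal AF relations in \cite{GPS1}
to all the systems concerned.

Theorem \ref{main} rests on two results in which $\R^d$ does not appear.
A Borel probability measure is \emph{$S$-invariant} if it is preserved by
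every Borel bijection between Borel sets whose graph lies in the relation $S$.
A Borel set is \emph{$S$-thin} if it is null for all such measures.

\begin{thm}\label{absorb}
Let $S$ be a minimal AF relation on a Cantor set $X$,
let $Y\subset X$ be closed and $S$-thin,
and let $Q$ be a relation on $Y$ containing $S|Y$.
If $Q$ embeds in an AF relation, then $S\vee Q$ is orbit equivalent to $S$.
\end{thm}

For a subrelation $S$ of a given relation $R$ on $X$, we call
\[
\partial S=\{x\in X\mid S[x]\neq R[x]\}
\]
the \emph{boundary} of $S$.
It is the union of those $R$-classes which consist of more than one $S$-class.

\begin{thm}\label{criterion}
Let $R$ be a relation on a Cantor set $X$ and
let $S_1,\dots,S_N\subset R$ be minimal AF relations on $X$.
Suppose that each $\partial S_i$ is $\sigma$-compact and $S_i$-thin, and that
$\partial S_1\cap\dots\cap\partial S_N=\emptyset$.
Then $R$ is orbit equivalent to $S_1$.
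\end{thm}

\section{Bratteli diagrams and thin sets}

In this section we split a minimal AF relation along a thin closed set,
and show that every homeomorphism of that set
extends to a symmetry of the split relation.

A \emph{Bratteli diagram} has finite sets of vertices $V_0,V_1,V_2,\dots$,
called levels, and finitely many edges from $V_{n-1}$ to $V_n$ for each $n$.
The level $V_0$ consists of a single root.
Every vertex emits an edge, and every vertex except the root receives one.
The \emph{path space} is the compact space of
infinite paths $x=x_1x_2\cdots$ from the root.
We write $x_{(k,n]}=x_{k+1}\cdots x_n$ and
$x_{(k,\infty)}=x_{k+1}x_{k+2}\cdots$.
The \emph{tail relation} consists of the pairs $(x,y)$
with $x_n=y_n$ for all large $n$.
Tail relations are AF, and every AF relation is isomorphic to
the tail relation of a Bratteli diagram (\cite[Theorem 3.9]{GPS2}).
A measure is invariant for the tail relation exactly when
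the mass of the cylinder set of a finite path
depends only on the last vertex of that path.

To \emph{telescope} a diagram is to keep a subsequence of its levels,
including the root,
and to regard paths between consecutive remaining levels as edges.
This changes neither the path space nor the tail relation.
Call a diagram \emph{full}
if any two vertices in consecutive levels are joined by an edge.
A full diagram has a minimal tail relation.
Conversely, suppose that the tail relation is minimal and $u$ is a vertex.
The paths whose vertex at level $n$ can be reached from $u$
form open sets which increase with $n$ and cover the path space.
By compactness, $u$ is connected to every vertex of every deep enough level.
Hence the diagram can be telescoped to a full one.

Let $Z$ be a closed subset of the path space.
A \emph{$Z$-segment} is a path $z_{(k,n]}$ with $z\in Z$ and $0\leq k<n$.
An edge is \emph{free} if it is not a $Z$-segment.
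For a vertex $v$ other than the root,
let $\Pi_v$ be the set of paths from the root to $v$,
and let $Z_v$ be the set of $Z$-segments in $\Pi_v$.
Thinness enters the proof of Theorem \ref{absorb} only through
the next lemma, a variant of \cite[Lemma 2.2]{M3}.

\begin{lem}\label{room}
Let $S$ be a minimal AF relation on a Cantor set $X$ and
let $Z$ be closed and $S$-thin.
Then $S$ can be represented by a diagram in which
any $u\in V_{n-1}$ and $v\in V_n$ are joined by at least $\#Z_v+3$ free edges.
\end{lem}
\begin{proof}
Start with a full diagram.
We claim that $\max_{v\in V_n}\#Z_v/\#\Pi_v\to0$.
If not, there are $\ep>0$ and vertices $v_j$, at levels tending to infinity,
for which the ratio is at least $\ep$.
Choose an infinite path $t_j$ starting at $v_j$, and
let $\mu_j$ be the uniform measure on $\{pt_j\mid p\in\Pi_{v_j}\}$.
A weak$^*$ limit point of $(\mu_j)$ is $S$-invariant,
and gives mass at least $\ep$ to each clopen set
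$\{x\mid x_{(0,m]}\text{ is a $Z$-segment}\}$.
These sets decrease to $Z$, which contradicts thinness.
Also $\min_{v\in V_n}\#\Pi_v\to\infty$,
because the diagram is full and $X$ is infinite.

Fix a level $k$, and let $H$ be the number of paths from the root to $V_{k+1}$.
Let $u\in V_k$ and $v\in V_n$, where $n>k+1$.
There are at least $\#\Pi_v/H$ paths from $V_{k+1}$ to $v$,
and so by fullness at least as many from $u$ to $v$.
At most $\#Z_v$ of the latter are $Z$-segments.
For large $n$ we have $\#\Pi_v/H\geq2\#Z_v+3$ for all $v\in V_n$.
Telescope, starting from $k=0$ and each time taking such an $n$ as the next level.
\end{proof}

When $S|Z$ is \'etale, the following lemma is a case of
the splitting theorem \cite[Theorem 2.1]{M3},
from whose proof we take the use of free edges to secure minimality.
Arbitrary closed sets are handled by a longest match rule.

\begin{lem}\label{split}
Let $S$ be a minimal AF relation on a Cantor set $X$ and
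let $Z$ be closed and $S$-thin.
There is a minimal AF relation $T\subset S$ on $X$ such that
each $T$-class contains at most one point of $Z$ and $S=T\vee(S|Z)$.
\end{lem}
\begin{proof}
Use the diagram of Lemma \ref{room}.
For each vertex $v$ other than the root, put $A_v=Z_v$ if $Z_v\neq\emptyset$,
and otherwise let $A_v$ consist of one arbitrary element of $\Pi_v$.
Make the following choices.
\begin{itemize}
\item For each $Z$-segment $s$ ending at $v$,
choose $a(s)\in Z_v$ which ends with $s$.
\item For each free edge $e$ ending at $v$, choose $a(e)\in A_v$,
in such a way that every element of $A_v$ is chosen for some free edge.
\end{itemize}
For $q\in\Pi_v$ put $\tau(q)=a(s)\in A_v$,
where $s$ is the last edge of $q$ if that edge is free,
and otherwise $s$ is the longest $Z$-segment with which $q$ ends.
For $x\in X$, let $\rho_0(x)$ be the empty path and put
\[
\rho_n(x)=\tau(\rho_{n-1}(x)\,x_n).
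\]
Thus $\rho_n(x)$ and $x_{(0,n]}$ end at the same vertex.
Define
\[
T=\{(x,y)\in S\mid\rho_n(x)=\rho_n(y)\text{ for all large }n\}.
\]
By the recursion, $(x,y)\in T$ as soon as there is one $n$ with
$\rho_n(x)=\rho_n(y)$ and $x_{(n,\infty)}=y_{(n,\infty)}$.
Since $\tau$ fixes the elements of $Z_v$,
we have $\rho_n(z)=z_{(0,n]}$ for $z\in Z$.
So distinct points of $Z$ are not $T$-equivalent.

To see that $T$ is AF, form a new diagram.
Its root is the empty path, and its $n$-th level is $\bigcup_{v\in V_n}A_v$.
It has an edge $(p,e)$ from $p$ to $\tau(pe)$
for every old edge $e$ which continues $p$.
The map $x\mapsto((\rho_{n-1}(x),x_n))_{n\geq1}$ is
a homeomorphism onto the new path space,
and it carries $T$ onto the tail relation.
Let $p$ and $q$ be new vertices at levels $n$ and $n+2$.
Write $q=a(e)$ with $e$ free, and
choose an edge $e'$ from the end of $p$ to the start of $e$.
Then $\tau(\tau(pe')e)=q$, so $p$ is connected to $q$.
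Hence $T$ is minimal.

It remains to show that $S\subset T\vee(S|Z)$.
Let $x_{(m,\infty)}=y_{(m,\infty)}$, and put $t_n=x_{(m,n]}$ for $n>m$.
If a path ends with a $Z$-segment $t$, then so does its image under $\tau$.
By induction, $\rho_n(x)$ and $\rho_n(y)$ therefore end with $t_n$
as long as $t_{m+1},\dots,t_n$ are all $Z$-segments.

Suppose first that some $t_n$ is not a $Z$-segment, and take the least such $n$.
Both $\rho_{n-1}(x)x_n$ and $\rho_{n-1}(y)y_n$ end with $t_n$.
No $Z$-segment ends with $t_n$, so
the value of $\tau$ on these two paths is determined by $t_n$.
Thus $\rho_n(x)=\rho_n(y)$ and $(x,y)\in T$.

Suppose now that every $t_n$ is a $Z$-segment.
There are only finitely many paths from the root to $V_m$, so
one of them, say $p$, satisfies $\rho_n(x)=pt_n$ for infinitely many $n$.
Put $z=p\,x_{(m,\infty)}$.
For these $n$ the path $z_{(0,n]}=\rho_n(x)$ is a $Z$-segment,
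because $x_n$ is not free.
As $Z$ is closed, $z\in Z$.
Hence $\rho_n(z)=z_{(0,n]}=\rho_n(x)$ for these $n$, and $(x,z)\in T$.
In the same way $(y,z')\in T$ for some $z'\in Z$.
Since $(z,z')\in S|Z$, the proof is complete.
\end{proof}

The next lemma is known.
It is a special case of \cite[Lemma 4.15]{GPS2}, and
sets meeting each class at most once are treated in \cite[Theorem 3.11]{MR}
by Krieger's back-and-forth method \cite{K}.
We give a direct proof of the same type.

\begin{lem}\label{extend}
Let $T$ be a minimal AF relation on $X$ and
let $Z$ be a closed set which meets each $T$-class at most once.
Every homeomorphism $\alpha$ of $Z$ extends to
a homeomorphism $h$ of $X$ with $(h\times h)(T)=T$.
\end{lem}
\begin{proof}
Represent $T$ by a full diagram.
A \emph{block map on $(k,m]$} is a homeomorphism of $X$
which changes only $x_{(k,m]}$, and does so by
a permutation of the paths from $V_k$ to $V_m$ preserving both endpoints.
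Call a continuous map $f:Z\to X$ \emph{sparse}
if it sends distinct points into distinct $T$-classes.
A sparse map followed by a block map is sparse.
Say that $f$ and $g$ \emph{agree to level $k$}
if $f(z)_{(0,k]}=g(z)_{(0,k]}$ for all $z\in Z$.

We claim that if sparse maps $f,g$ agree to level $k$ and $l>k$,
then there are $m>l$ and a block map $\gamma$ on $(k,m]$
such that $\gamma f$ and $g$ agree to level $l$.
Indeed, $z\mapsto f(z)_{(l+1,\infty)}$ is injective.
By compactness, there is $m>l+1$ such that $s=f(z)_{(l+1,m]}$ determines
the two locally constant quantities $f(z)_{(k,l+1]}$ and $g(z)_{(k,l]}$.
For each $s$ which occurs,
choose an edge $e_s$ from the end of $g(z)_{(k,l]}$ to the start of $s$.
The paths
\[
f(z)_{(k,l+1]}\,s\qquad\text{and}\qquad g(z)_{(k,l]}\,e_s\,s
\]
have the same endpoints, and different $s$ give disjoint pairs.
Let $\gamma$ exchange the two paths of each pair and fix all other paths.
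This proves the claim.

Let $f_0$ be the inclusion of $Z$ and let $f_1=\alpha$; both are sparse.
Put $n_0=0$ and $n_1=1$.
If $f_j$ and $f_{j+1}$ agree to level $n_j$, the claim gives
$n_{j+2}>n_{j+1}$ and a block map $\gamma_j$ on $(n_j,n_{j+2}]$ such that
$f_{j+2}=\gamma_jf_j$ and $f_{j+1}$ agree to level $n_{j+1}$.
The maps $\gamma_0,\gamma_2,\gamma_4,\dots$ act on disjoint blocks.
Applying them all at once therefore defines
a homeomorphism $h_0$ with $(h_0\times h_0)(T)=T$.
Likewise $\gamma_1,\gamma_3,\dots$ define $h_1$.
Now $h_0f_0=\lim f_{2j}=\lim f_{2j+1}=h_1f_1$,
and we take $h=h_1^{-1}h_0$.
\end{proof}

\section{Absorption along closed sets}

We now prove Theorems \ref{absorb} and \ref{criterion}.
The first proof follows the plan of \cite[Section 3]{M3}.
The difference is that we insert copies of both $S|Y$ and $Q$,
so that a two-sided shift is available
after the relation has been split completely.

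\begin{proof}[Proof of Theorem \ref{absorb}]
Apply Lemma \ref{room} to $Y$.
Choose a vertex $v_n$ in each level, and
label three free edges from $v_{n-1}$ to $v_n$ by $0,1,2$.
The paths which use only edges labelled $0$ or $1$
form a closed set $W$, which we identify with $\{0,1\}^\N$.
Then $S|W$ is eventual equality of sequences.
The set $W$ misses $S[Y]$, since all its edges are free.
It is $S$-thin, since an invariant measure
gives it mass at most $(2/3)^n$ for every $n$.

Every tail relation embeds in $S|W$:
code the edges at each level by distinct binary words
of a common positive length, and concatenate.
For $k\in\Z$ put
\[
Q_k=\begin{cases}S|Y & \text{if }k\leq0,\\ Q & \text{if }k\geq1.\end{cases}
\]
For each $k\neq0$ there is thus an embedding $b^k$ of $Q_k$ in $S|W$.
Partition $\N$ into infinite sets $I_k$, $k\neq0$.
Let $\iota_k(y)\in W$ be the sequence which is $0$ off $I_k$ and reads
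\[
1,\ b^k(y)_1,\ 1,\ b^k(y)_2,\ 1,\ b^k(y)_3,\ \dots
\]
along $I_k$.
Let $\iota_0$ be the inclusion of $Y$, and let $w\in W$ be the zero sequence.
Each $\iota_k$ is an embedding of $Q_k$ in $S$.
No $S$-class meets two of the sets $\{w\}$ and $\iota_k(Y)$, $k\in\Z$,
and $\iota_k\to w$ uniformly as $\lvert k\rvert\to\infty$.
Hence
\[
Z=\{w\}\cup\bigcup_{k\in\Z}\iota_k(Y)\subset Y\cup W
\]
is closed and $S$-thin, and the formulas
$\alpha(\iota_k(y))=\iota_{k+1}(y)$ and $\alpha(w)=w$
define a homeomorphism $\alpha$ of $Z$.

Put $R=S\vee Q$.
Since $Q\supset S|Y$, we have $R|Y=Q$,
and the classes of $R$ and $S$ coincide outside $S[Y]$.
So $R|Z$ is obtained from $S|Z$ by changing
the relation on $\iota_0(Y)$ from $S|Y$ to $Q$.
In other words, $R$ induces $Q_{k+1}$ on the $k$-th copy of $Y$ for every $k$,
and therefore $(\alpha\times\alpha)(R|Z)=S|Z$.

Let $T$ be given by Lemma \ref{split} for $S$ and $Z$.
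Then $S=T\vee(S|Z)$, and consequently $R=T\vee(R|Z)$.
By Lemma \ref{extend},
$\alpha$ extends to a homeomorphism $h$ of $X$ with $(h\times h)(T)=T$.
It follows that $(h\times h)(R)=S$.
\end{proof}

In the second proof, each application of Theorem \ref{absorb}
supplies the embedding needed for the next one.

\begin{proof}[Proof of Theorem \ref{criterion}]
Put $C_0=X$ and $C_k=\partial S_1\cap\dots\cap\partial S_k$.
Each $C_k$ is $\sigma$-compact and is a union of $R$-classes.
For $1\leq k\leq N$ consider the relation
\[
R_k=S_k\cup(R|C_k)
\]
on $X$.
At points of $C_{k-1}\setminus C_k$ the classes of $S_k$ and $R$ coincide, so
\begin{equation}\label{agree}
R_k|C_{k-1}=R|C_{k-1}.
\end{equation}
In particular $R_1=R$.
We show by downward induction that $R_k$ is orbit equivalent to $S_k$.
This is trivial when $C_k$ is empty, and so holds for $k=N$.
Assume that it holds for $k+1$, and that $C_k$ contains a point $w$.

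Write $C_k=\bigcup_nF_n$ with $F_n$ compact, and
represent $S_k$ by a full diagram.
Define $g_n(x)=w_{(0,n]}\,e\,x_{(n+1,\infty)}$,
where the connecting edge $e$ is chosen
as a function of the vertex of $x$ at level $n+1$.
The maps $g_n$ are continuous, have their graphs in $S_k$,
and converge uniformly to $w$.
Hence $Y=\{w\}\cup\bigcup_ng_n(F_n)$ is a compact set with $S_k[Y]=C_k$.
It follows that
\[
R_k=S_k\vee(R|Y).
\]
The set $Y$ is $S_k$-thin because $Y\subset\partial S_k$.
By \eqref{agree} we have $R|Y=R_{k+1}|Y$,
and this relation embeds in $S_{k+1}$ by the induction hypothesis.
Theorem \ref{absorb} shows that $R_k$ is orbit equivalent to $S_k$.
\end{proof}

\section{Translated Voronoi tessellations and boundaries}

Let $\phi$ and $X$ be as in Theorem \ref{main},
and let $M$ be as in Definition \ref{flat}.
In this section we construct subrelations of $R_\phi$
to which Theorem \ref{criterion} applies.

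A subset of $\R^d$ is \emph{$r$-separated}
if its points are at mutual distance at least $r$,
and \emph{$r$-syndetic} if it meets every open ball of radius $r$.
For $x\in X$ and clopen $U\subset X$, Definition \ref{flat} gives the following.
\begin{itemize}
\item[(i)] $P_U(\phi^p(x))=P_U(x)-p$.
The set $P_X(x)$ is $M$-separated, and
$p\mapsto\phi^p(x)$ maps it bijectively onto $R_\phi[x]$.
\item[(ii)] The finite set $P_U(x)\cap B(0,r)$ is locally constant in $x$.
In particular, the pairs $(x,\phi^p(x))\in R_\phi$ with $\lvert p\rvert<r$
form a compact open subset $R_\phi^r$ of $R_\phi$.
\item[(iii)] If $U\neq\emptyset$, there is $r_U$ such that
every $P_U(x)$ is $r_U$-syndetic.
Indeed, by minimality and compactness,
$\Omega$ is covered by finitely many translates of
the open set $\{\phi^p(y)\mid y\in U,\ \lvert p\rvert<M\}$.
\end{itemize}

We begin with the standard marker lemma
(compare \cite[Proposition 4.4]{GMPS1}).

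\begin{lem}\label{marker}
For every $\lambda\geq r_X$ there is a clopen set $U\subset X$ such that
$P_U(x)$ is $\lambda$-separated and $2\lambda$-syndetic for all $x\in X$.
\end{lem}
\begin{proof}
By freeness and (ii), each point of $X$ has a clopen neighbourhood $O$
with $O\cap\phi^p(O)=\emptyset$ whenever $0<\lvert p\rvert<\lambda$.
Cover $X$ by such sets $O_1,\dots,O_k$.
Put $G_0=\emptyset$ and
\[
G_j=G_{j-1}\cup\{x\in O_j\mid P_{G_{j-1}}(x)\cap B(0,\lambda)=\emptyset\}.
\]
Then $U=G_k$ is clopen and each $P_U(x)$ is $\lambda$-separated.
Every point of $P_X(x)$ is at distance less than $\lambda$ from $P_U(x)$,
so $P_U(x)$ is $(\lambda+r_X)$-syndetic.
\end{proof}

Put $\lambda_0=\max\{M,r_X\}$ and $\lambda_n=10n\lambda_{n-1}$.
For $n\geq1$, let $U_n$ be given by Lemma \ref{marker} for $\lambda_n$.
We call the points of $P_{U_n}(x)$ the \emph{$n$-markers} of $x$.
The \emph{Voronoi cell} of an $n$-marker $m$ is
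the set $V$ of points of $\R^d$ having $m$ as a nearest $n$-marker.
It is convex, $m$ is the only nearest $n$-marker to its interior points, and
\begin{equation}\label{round}
B(m,\lambda_n/2)\subset V\subset B(m,2\lambda_n).
\end{equation}

Fix a vector $\xi\in B(0,1)$.
For $p\in P_X(x)$ put $\pi_0(x,p)=p$, and let
\[
\pi_n(x,p)=\text{the $n$-marker of $x$ nearest to }
\pi_{n-1}(x,p)+\lambda_n\xi,
\]
where ties are broken by the lexicographic order.
The $n$-th step moves a point by less than $3\lambda_n$, so by induction
\begin{equation}\label{move}
\lvert\pi_n(x,p)-p\rvert<4\lambda_n.
\end{equation}
By (i), $\pi_n(\phi^q(x),p-q)=\pi_n(x,p)-q$ for $q\in P_X(x)$.
Hence
\[
K_n=\{(\phi^p(x),\phi^q(x))\mid
x\in X,\ p,q\in P_X(x),\ \pi_n(x,p)=\pi_n(x,q)\}
\]
is a subrelation of $R_\phi$, whose classes in $R_\phi[x]$
correspond to the fibres of $\pi_n(x,\cdot)$.
By (ii), $\pi_n(x,p)$ is locally constant in $x$,
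so $K_n$ is clopen in $R_\phi$.
By \eqref{move} it lies in $R_\phi^{8\lambda_n}$, and is therefore compact.
Clearly $K_n\subset K_{n+1}$.
Thus
\[
S^\xi=\bigcup_nK_n
\]
is an open AF subrelation of $R_\phi$.

The fibres of $\pi_n(x,\cdot)$ are close to translated Voronoi cells.
Let $m$ be an $n$-marker of $x$ with cell $V$, and put
\[
D=V-\lambda_n\xi,\qquad F=\{p\in P_X(x)\mid\pi_n(x,p)=m\}.
\]
Applying \eqref{move} to $\pi_{n-1}$ gives two facts.
\begin{itemize}
\item[(a)] Every point of $F$ is at distance less than $4\lambda_{n-1}$ from $D$.
\item[(b)] If $B(p,5\lambda_{n-1})\subset D$,
then $P_X(x)\cap B(p,\lambda_{n-1})\subset F$.
\end{itemize}

\begin{prop}\label{large}
For every $\xi\in B(0,1)$, the relation $S^\xi$ is minimal, and
its boundary in $R_\phi$ is $\sigma$-compact and $S^\xi$-thin.
\end{prop}
\begin{proof}
Let $n\geq3$, and let $x,m,D,F$ be as above.
Put $c=m-\lambda_n\xi$ and $D^t=c+t(D-c)$ for $t>0$.
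The convex set $D$ contains $B(c,\lambda_n/2)$,
and $5\lambda_{n-1}=\lambda_n/(2n)$.
Hence
\begin{equation}\label{dilate}
D^t+B(0,5\lambda_{n-1})\subset D^{t+1/n}.
\end{equation}
Together with (a) and (b), this gives
\[
P_X(x)\cap D^{1-1/n}\subset F\subset D^{1+1/n}.
\]
In particular $F$ contains $P_X(x)\cap B(c,\lambda_n/4)$.
So every $K_n$-class meets a given non-empty clopen set $U$
once $\lambda_n\geq4r_U$, and $S^\xi$ is minimal.
Moreover, the balls of radius $r_X$ about the points of $F$
cover $B(c,\lambda_n/8)$, so that
\begin{equation}\label{size}
\#F\geq(\lambda_n/(8r_X))^d.
\end{equation}

For $r\in\N$, let $Y_r$ be the projection of
the compact set $R_\phi^r\setminus S^\xi$ to the first coordinate.
Then $Y_r$ is compact and $\partial S^\xi=\bigcup_rY_r$.
It remains to show that $Y_r$ is thin.

Suppose that $\lambda_{n-1}\geq r$, and
consider the points $p\in F$ with $\phi^p(x)\in Y_r$.
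By (b) and \eqref{dilate}, none of them lies in $D^{1-1/n}$.
By \eqref{dilate} again, the disjoint balls $B(p,M/2)$ about them
lie in $D^{1+2/n}\setminus D^{1-2/n}$.
By \eqref{round}, this shell has volume
\[
\bigl((1+2/n)^d-(1-2/n)^d\bigr)\operatorname{vol}(D)=O(\lambda_n^d/n).
\]
Comparing with \eqref{size}, we find a constant $L$,
depending only on $d$, $M$ and $r_X$, such that
$Y_r$ occupies a proportion at most $L/n$ of every $K_n$-class.
For an $S^\xi$-invariant measure $\mu$, averaging over these finite classes gives
\[
\mu(Y_r)=\int_X\frac{\#(K_n[y]\cap Y_r)}{\#K_n[y]}\,d\mu(y)\leq\frac{L}{n}.
\]
Letting $n\to\infty$, we get $\mu(Y_r)=0$.
\end{proof}

\begin{prop}\label{general}
Let $N=81^dd$, and let $\xi_1,\dots,\xi_N\in B(0,1)$ be such that
any $d+1$ of them are affinely independent.
Then $\partial S^{\xi_1}\cap\dots\cap\partial S^{\xi_N}=\emptyset$.
\end{prop}
\begin{proof}
Fix $x\in X$.
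Affine independence is an open condition.
So, for all large $n$, no affine hyperplane meets more than $d$ of the balls
\[
B(\lambda_n\xi_i,5\lambda_{n-1})=\lambda_nB(\xi_i,1/(2n)),
\qquad i=1,\dots,N.
\]
These balls lie in $B(0,2\lambda_n)$,
so the $n$-markers nearest to their points lie in $B(0,4\lambda_n)$.
That ball contains at most $9^d$ of the $n$-markers,
since the balls of radius $\lambda_n/2$ about them
are disjoint subsets of $B(0,9\lambda_n/2)$.
Pairs of these markers have fewer than $81^d$ bisecting hyperplanes,
which together meet fewer than $N$ of our balls.

Hence some $B(\lambda_n\xi_i,5\lambda_{n-1})$ meets none of these hyperplanes,
and so lies in a single Voronoi cell $V$.
That is, $B(0,5\lambda_{n-1})\subset V-\lambda_n\xi_i$.
By (b), $(x,\phi^p(x))\in S^{\xi_i}$
for all $p\in P_X(x)\cap B(0,\lambda_{n-1})$.
Some index $i$ serves for infinitely many $n$,
and for this index $S^{\xi_i}[x]=R_\phi[x]$.
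\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\xi_1,\dots,\xi_N$ as in Proposition \ref{general}.
By Propositions \ref{large} and \ref{general},
the subrelations $S^{\xi_1},\dots,S^{\xi_N}$ of $R_\phi$
satisfy the hypotheses of Theorem \ref{criterion}.
Therefore $R_\phi$ is orbit equivalent to the AF relation $S^{\xi_1}$.
\end{proof}

\section*{Appendix\quad Abelian groups with torsion}

In \cite{GMPS3}, torsion is removed by
constructing a $\Z^d$-action with the same orbits.
For affability it is enough to pass to a quotient space.

\begin{proof}[Proof of Corollary \ref{abelian}]
Let $G$ be the group and $X$ the Cantor set.
The fixed point set of an element of $G$ is closed and invariant,
hence empty or equal to $X$.
After dividing by the kernel, we may thus assume that the action is free.
Then $G=\Z^d\oplus H$ with $H$ finite, and $d\geq1$ because $X$ is infinite.

Regard $X$ as a subset of $\R$, and
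let $E$ be the set of points which are least in their $H$-orbit.
By freeness $E$ is clopen, and
$(x,g)\mapsto gx$ is a homeomorphism from $E\times H$ onto $X$.
The group $G/H=\Z^d$ acts freely and minimally on the Cantor set $X/H\cong E$.
By Example \ref{suspension} and Theorem \ref{main},
we may identify its orbit relation $R'$
with the tail relation of a Bratteli diagram.
Two points $(x,g)$ and $(x',g')$ of $E\times H$ lie in the same $G$-orbit
exactly when $(x,x')\in R'$.
This is the tail relation of the diagram obtained by
replacing each edge at the root with $\#H$ parallel edges.
\end{proof}

\end{document}
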